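\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{xspace}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\algs}{\mathbb{A}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\ncsp}{\ensuremath{\mathsf{\#CSP}}\xspace}
\newcommand{\nump}{\textsf{\textup{\#P}}\xspace}
\newcommand{\fp}{\textsf{\textup{FP}}\xspace}
\newcommand{\np}{\textsf{\textup{NP}}\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\cons}[1]{\left\langle #1\right\rangle}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
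\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wequ}{\equiv_{\mathrm{w}}}

\title{The complexity of complex-weighted and bounded-degree \ncsp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the dichotomy for \ncsp with complex algebraic weights in two
ways. First, the hard problems remain \nump-hard when the number of occurrences
of each variable is bounded by a function of the domain size $q$ alone. For real
weights, $O(q^{13})$ occurrences suffice, and $\Omega(q)$ can be necessary.
Second, the dichotomy criterion is equivalent to the existence of a single
automorphism of a structure with $q^{12}$ elements. The criterion, previously
known only to be decidable, is therefore in \np and can be tested in
quasi-polynomial time. We also extend the equivalence of weighted and unweighted
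\ncsp to mixed-sign weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every problem in unweighted \ncsp is either in \fp or is \nump-hard. This was
proved by Bulatov~\cite{Bul13}, and Dyer and Richerby~\cite{DR13} gave a second
proof, with a criterion that can be checked in \np. Bulatov, Dyer, Goldberg,
Jalsenius, Jerrum and Richerby~\cite{BDGJJR12} showed that nonnegative rational
weights can be eliminated, and so extended the dichotomy to these weights. Cai,
Chen and Lu~\cite{CCL16} treated nonnegative algebraic weights, again with a
criterion in \np, and Cai and Chen~\cite{CC17} proved the dichotomy for all
complex algebraic weights. Whether their criterion is decidable remained open
until the recent work of Liu and Meng~\cite{LM26}. Their procedure is shown to
terminate, but no bound is given for its running time.

The hardness proofs in these papers use variables of unbounded degree. Hardness
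for bounded degree is known for graph homomorphisms, which correspond to a single
symmetric binary function. It is due to Dyer and Greenhill~\cite{DG00} in the
unweighted case, to Govorov, Cai and Dyer~\cite{GCD20} for nonnegative weights,
and to Cai and Govorov~\cite{CG20} for complex weights. Cai and
Szabo~\cite{CS22} proved it for the whole of \ncsp with nonnegative weights. In
each of these weighted results, the degree bound is allowed to depend on the
weights.

Here we show that, for any finite set $\F$ of complex algebraic functions on a
domain of size $q$, either $\ncsp(\F)$ is in \fp, or it is \nump-hard for
instances of degree at most $q^{6q^6}$ (Theorem~\ref{thm:main}). This bound is
independent of the weights, the arities and the number of functions. If $\F$ is
real-valued, or merely closed under complex conjugation, it can be reduced to
$2(q+1)q^{12}$. As far as we know, a bound depending only on $q$ is new even for
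nonnegative weights. It cannot be less than $\lfloor q/2\rfloor$ unless
$\nump\subseteq\fp$ (Theorem~\ref{thm:lower}). We also show that deciding which
case holds reduces in polynomial time to graph isomorphism
(Theorem~\ref{thm:gi}). Both results come from one criterion, which refers only
to the absolute values of definable functions.

The plan of the paper is as follows. Section~\ref{sec:defs} gives the
definitions, and Section~\ref{sec:interp} describes the reductions that we use.
In Section~\ref{sec:symmetry}, we express the criterion as a symmetry condition,
and show that its failure has a witness of degree at most $q^{12}$.
Section~\ref{sec:easy} gives the algorithm for the tractable case, and
Section~\ref{sec:hard} proves hardness and completes the dichotomy. Finally, in
Section~\ref{sec:roots}, we extend the equivalence theorem of~\cite{BDGJJR12} to
mixed-sign weights and to some complex weights. We identify the earlier ideas
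used in each section as they arise.

\subsection{Weighted constraint satisfaction}\label{sec:defs}

We write $\algs$ for the complex algebraic numbers and $[n]$ for
$\set{1,\ldots,n}$. The \emph{domain} $D$ is a set of size $q\geq2$, and $\F$
denotes a finite set of functions $f\colon D^r\to\algs$, of various arities
$r\geq1$. We write $\overline{f}$ for the complex conjugate of $f$, and
$\overline{\F}=\{\overline{f}:f\in\F\}$. Products and powers of functions are
taken pointwise. The \emph{support} of a function is the relation on which it is
nonzero.

An \emph{instance} $I$ consists of a finite set $V$ of variables and a finite
multiset $\C$ of \emph{constraints} $\cons{\bv,f}$. Here $f\in\F$, and the
\emph{scope} $\bv$ is a tuple of variables, possibly with repetitions, whose
length is the arity of $f$. The weight of a \emph{configuration}
$\sigma\colon V\to D$ and the \emph{partition function} of $I$ are
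\[
 \wt(\sigma)=\prod_{\cons{\bv,f}\in\C}f(\sigma(\bv)),\qquad
 Z_\F(I)=\sum_{\sigma\colon V\to D}\wt(\sigma).
\]
The problem $\ncsp(\F)$ is to compute $Z_\F(I)$ from $I$. Except in
Theorem~\ref{thm:gi}, $D$ and $\F$ are fixed, so all arithmetic takes place in a
fixed number field. The \emph{degree} of a variable is its total number of
occurrences in scopes, counted with multiplicity. The degree of an instance is
the largest degree of its variables, and $\ncsp_{\leq\Delta}(\F)$ is the
restriction of $\ncsp(\F)$ to instances of degree at most $\Delta$.

A \emph{gadget} is an instance with a set $U\subseteq V$ of \emph{external}
variables. It \emph{defines} the function $g\colon D^U\to\algs$, where $g(\bx)$
is the sum of $\wt(\sigma)$ over the configurations $\sigma$ that extend $\bx$.
We then say that $g$ is \emph{$\F$-definable}. Any constraint using $g$ can be
replaced by a copy of the gadget, with new variables for $V\setminus U$. Thus
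products of definable functions are definable, as are the functions obtained by
identifying variables, adding unused variables or summing over variables.

A partition of $U$ into nonempty sets $U_1,U_2$ turns $g$ into a matrix, with
rows indexed by $D^{U_1}$ and columns by $D^{U_2}$.

\begin{defn}\label{def:balance}
A \emph{defect} of $g$ is a $2\times2$ submatrix of such a matrix, with rows
$\bx,\bx'$ and columns $\by,\by'$, in which all four entries are nonzero and
\[
 |g(\bx,\by)\,g(\bx',\by')|\ \neq\ |g(\bx,\by')\,g(\bx',\by)|.
\]
The set $\F$ is \emph{absolutely balanced} if no $\F$-definable function has a
defect.
\end{defn}

This is a version, for absolute values, of the balance conditions
of~\cite{DR13,CCL16}. A similar condition on a single matrix is used
in~\cite{CG20}.

\subsection{Reductions and interpolation}\label{sec:interp}

Hardness is always under polynomial-time Turing reductions. In
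Section~\ref{sec:roots} we also use the \emph{weighted reductions}
of~\cite{BDGJJR12}. These make a single query and multiply the answer by a
positive algebraic number computable in polynomial time. A string that encodes
no instance has value $0$, so a weighted reduction can always return $0$. We
write $\wequ$ for equivalence under weighted reductions, which preserves both
exact computation and relative approximation.

We need two standard facts about interpolation. The first is a form of the
``Vandermonde argument'' of~\cite{CG20}. For a vector $\ba$, let $\ba^s$ denote
its entrywise $s$th power.

\begin{lem}\label{lem:vdm}
Let $P$ be a polynomial in $d$ variables with at most $T$ monomials, and let
$\ba\in\algs^d$. If $P(\overline{\ba})\neq0$, then $P(\ba^s)\neq0$ for some
$s\in[T]$.
\end{lem}
\begin{proof}
Group the monomials of $P$ according to their values at $\ba$. Let
$z_1,\ldots,z_n$ be the distinct nonzero values, and let $c_j$ be the sum of the
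coefficients in the group with value $z_j$. Then $P(\ba^s)=\sum_jc_jz_j^s$ for
$s\geq1$, and $P(\overline{\ba})=\sum_jc_j\overline{z_j}$. If $P(\ba^s)=0$ for all
$s\in[n]$, then every $c_j$ is zero, since the matrix $(z_j^s)$ is nonsingular.
Hence $P(\overline{\ba})=0$.
\end{proof}

\begin{lem}\label{lem:interp}
Fix $\bb\in\algs^d$, and suppose that either
\begin{enumerate}
\item[(i)] $\ba_t=\Lambda^t\bb$ for all $t\geq1$, where $\Lambda$ is a fixed
nonsingular matrix over $\algs$; or
\item[(ii)] $\ba_t=(\overline{\bb})^t$ for all $t\geq1$.
\end{enumerate}
Given $m$, we can compute, in time polynomial in $m$, numbers $c_1,\ldots,c_T$
with $T\leq(m+1)^d$ such that $P(\bb)=\sum_{t=1}^Tc_tP(\ba_t)$ for every
homogeneous polynomial $P$ of degree $m$.
\end{lem}
\begin{proof}
Let $T$ be the number of monomials of degree $m$, and let $\mu(\ba)$ be the
vector of their values at $\ba$. It is enough to show that $\mu(\bb)$ is in the
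span of $\mu(\ba_1),\ldots,\mu(\ba_T)$. The $c_t$ are then found by solving a
linear system whose dimensions and entries have polynomial size.

In case~(i), there is a nonsingular $T\times T$ matrix $\Lambda_m$ such that
$\mu(\Lambda\ba)=\Lambda_m\mu(\ba)$ for all $\ba$. By the Cayley--Hamilton
theorem, the identity matrix is a linear combination of the first $T$ positive
powers of $\Lambda_m$, which gives the claim. In case~(ii), Lemma~\ref{lem:vdm}
shows that any linear form vanishing at $\mu(\ba_1),\ldots,\mu(\ba_T)$ also
vanishes at $\mu(\bb)$.
\end{proof}

\section{Equivalence of balance and symmetry}\label{sec:symmetry}

Dyer and Richerby~\cite{DR13} tested balance by passing to the sixth power of the
domain and applying a counting argument of Lov\'asz~\cite{Lov67}. We use their
pattern of indices, with six further coordinates for the complex conjugates.
Powers with conjugated factors are also used by Liu and Meng~\cite{LM26},
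together with an isomorphism theorem of Young~\cite{You25}, to test a family of
identities derived from the criterion of~\cite{CC17}. The point here is that one
identity, and one fixed power, will suffice.

Let $E=D^{12}$ and $Q=|E|=q^{12}$. For any $f\colon D^r\to\algs$, define
$\widehat f\colon E^r\to\algs$ by
\[
 \widehat f(e_1,\ldots,e_r)\ =\
 \prod_{j=1}^{6}f(e_{1,j},\ldots,e_{r,j})\,
 \prod_{j=7}^{12}\overline{f(e_{1,j},\ldots,e_{r,j})}.
\]
A configuration with values in $E$ is a list of twelve configurations with values
in $D$, which gives the following.

\begin{obs}\label{obs:hat}
If a gadget defines $g$, then replacing each of its functions $f$ by
$\widehat f$ gives a gadget, with domain $E$, that defines $\widehat g$.
\end{obs}

For $a,b\in D$, define elements of $E$ by
\[
 \rho_{ab}=(a,a,a,b,b,b,\ a,a,a,b,b,b),\qquad
 \kappa_{ab}=(a,a,b,b,b,a,\ a,a,b,b,b,a).
\]
We extend this notation componentwise to tuples. Suppose that $g$ is viewed as a
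matrix, and put $\alpha=|g(\bx,\by)g(\bx',\by')|$ and
$\beta=|g(\bx,\by')g(\bx',\by)|$. Then
\begin{equation}\label{eq:pattern}
 \widehat g(\rho_{\bx\bx'},\kappa_{\by\by'})=\alpha^4\beta^2,\qquad
 \widehat g(\rho_{\bx\bx'},\kappa_{\by'\by})=\alpha^2\beta^4.
\end{equation}
These two numbers differ if, and only if, $\bx,\bx',\by,\by'$ give a defect.

An \emph{automorphism} will mean a permutation $\pi$ of $E$ such that
$\widehat f(\pi(\be))=\widehat f(\be)$ for all $f\in\F$ and all tuples $\be$. It
is a \emph{switch} for $\F$ if, in addition,
\[
 \pi(\rho_{ab})=\rho_{ab}\quad\text{and}\quad\pi(\kappa_{ab})=\kappa_{ba}
 \qquad(a,b\in D).
\]

\begin{lem}\label{lem:switch}
If $\F$ has a switch, then $\F\cup\overline{\F}$ is absolutely balanced.
\end{lem}
\begin{proof}
Let $\pi$ be a switch. If $h=\overline f$, then $\widehat h$ is the conjugate of
$\widehat f$, so $\pi$ preserves $\widehat h$ for every
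$h\in\F\cup\overline{\F}$. Let $g$ be definable over this set. In the gadget for
$\widehat g$ given by Observation~\ref{obs:hat}, the map
$\sigma\mapsto\pi\circ\sigma$ is a weight-preserving bijection on configurations.
Hence $\pi$ preserves $\widehat g$, and the two numbers in~\eqref{eq:pattern} are
always equal.
\end{proof}

For the converse, we also need to control the degree. We do this with a
pigeonhole identity of the kind used by Schrijver~\cite{Sch09} to characterise
partition functions.

\begin{lem}\label{lem:witness}
If $\F$ has no switch, then some gadget over $\F$, with degree at most $q^{12}$
and at most $2q^2$ external variables, defines a function with a defect.
\end{lem}
\begin{proof}
Let $W_1=\set{\rho_{ab}:a,b\in D}$ and $W_2=\set{\kappa_{ab}:a\neq b}$. These
sets are disjoint, and $W=W_1\cup W_2$ has fewer than $2q^2$ elements. Let
$\iota\colon W\to E$ be the inclusion, and let $\tau\colon W\to E$ fix $W_1$
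pointwise and send $\kappa_{ab}$ to $\kappa_{ba}$. Both maps are injective. Since
$\kappa_{aa}=\rho_{aa}$, a switch is just an automorphism extending $\tau$.

Consider gadgets $J$ over $\F$ whose set of external variables is $W$. If $J$
defines $g$, let
\[
 \delta(J)=\widehat g(\iota)-\widehat g(\tau).
\]
By~\eqref{eq:pattern}, applied to the partition $W_1,W_2$, the function $g$ has a
defect whenever $\delta(J)\neq0$.

We first show that some $J$ has $\delta(J)\neq0$. For each $f\in\F$ and each
tuple $\be$ of the appropriate length, choose a univariate polynomial $p_{f,\be}$
which is $1$ at $\widehat f(\be)$ and $0$ at all other values of $\widehat f$.
For $\theta\in\set{\iota,\tau}$, the number of automorphisms extending $\theta$
is
\[
 N(\theta)\ =\ \sum_{\substack{\sigma\colon E\to E\\ \sigma|_W=\theta}}\
 \prod_{\set{e,e'}}\big(1-[\sigma(e)=\sigma(e')]\big)\
 \prod_{f,\be}p_{f,\be}\big(\widehat f(\sigma(\be))\big),
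\]
where the first product is over pairs of distinct elements of $E$, and $[\cdot]$
denotes the indicator of a condition. Regard the elements of $E$ as variables,
and expand both products. Each term is a constant multiple of a sum in which some
variables are identified and some constraints are imposed. If two variables of
$W$ are identified, the term is zero for both choices of $\theta$, by
injectivity. Otherwise, by Observation~\ref{obs:hat}, the sum is
$\widehat g(\theta)$ for a function $g$ defined by a gadget that does not depend
on $\theta$. Therefore $N(\iota)-N(\tau)$ is a linear combination of numbers
$\delta(J)$. But $N(\iota)\geq1$ and $N(\tau)=0$, so one of these numbers is
nonzero.

Now, among gadgets with $\delta(J)\neq0$, choose $J$ to minimise the sum of the
squares of the degrees. Suppose that some variable $v_0$, external or not, has
degree greater than $Q$. Replace $Q$ of its occurrences by new, non-external
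variables $v_1,\ldots,v_Q$, one for each occurrence. Each of $v_0,\ldots,v_Q$ now
has positive degree. Since $|E|=Q$, every configuration $\sigma$ with values in
$E$ satisfies
\[
 \prod_{0\leq i<j\leq Q}\big(1-[\sigma(v_i)=\sigma(v_j)]\big)=0.
\]
Expand this, multiply by the weight of $\sigma$, and sum over the configurations
extending $\iota$ or $\tau$. Taking the difference gives
\begin{equation}\label{eq:split}
 \sum_H(-1)^{\varepsilon(H)}\,\delta(J_H)=0.
\end{equation}
Here $H$ ranges over the simple graphs on $\set{v_0,\ldots,v_Q}$,
$\varepsilon(H)$ is the number of edges, and $J_H$ is obtained by identifying the
variables in each component of $H$.

If $H$ is disconnected, then $J_H$ is $J$ with $v_0$ split into at least two
variables of positive degree. So $\delta(J_H)=0$, by the choice of $J$. If $H$ is
connected, then $J_H=J$. The sum of $(-1)^{\varepsilon(H)}$ over connected $H$ is
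the coefficient of $t$ in the chromatic polynomial $t(t-1)\cdots(t-Q)$ of the
complete graph, which is $(-1)^QQ!$. Thus~\eqref{eq:split} gives $\delta(J)=0$, a
contradiction.
\end{proof}

\begin{thm}\label{thm:equiv}
The following are equivalent: \textup{(a)}~$\F$ is absolutely balanced;
\textup{(b)}~$\F$ has a switch; \textup{(c)}~$\F\cup\overline{\F}$ is absolutely
balanced.
\end{thm}
\begin{proof}
Lemma~\ref{lem:witness} shows that (a) implies~(b), and Lemma~\ref{lem:switch}
that (b) implies~(c). Clearly (c) implies~(a).
\end{proof}

Now suppose that $D$ and $\F$ are the input. The elements of $D$ are listed, and
each function is given by its table, or by the list of its nonzero entries. Each
value is specified by its minimal polynomial and an isolating rectangle. In this
representation, a fixed number of multiplications, conjugations and equality
tests can be carried out in polynomial time (see, for example,~\cite{Lov86}).

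\begin{thm}\label{thm:gi}
Deciding whether $\F$ is absolutely balanced is polynomial-time many-one
reducible to graph isomorphism. Hence it is in \np, and can be done in time
$\exp((\log n)^{O(1)})$ for inputs of length $n$.
\end{thm}
\begin{proof}
If $f$ has $k$ nonzero entries, then $\widehat f$ has $k^{12}$, each a product of
twelve input values or their conjugates. So we can list the nonzero entries of
all the $\widehat f$, and determine which are equal, in polynomial time.

Form a vertex-coloured graph as follows. There is a vertex for each element of
$E$, and these all have the same colour. For each $f\in\F$ and each
$\be=(e_1,\ldots,e_r)$ with $\widehat f(\be)\neq0$, there is a vertex with colour
$(f,\widehat f(\be))$. For each $i\in[r]$, this vertex is joined to $e_i$ by a
path of length two, whose middle vertex has colour $i$. The permutations of $E$
that extend to colour-preserving automorphisms of this graph are exactly the
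automorphisms defined above.

Take two copies of the graph and, in the notation of Lemma~\ref{lem:witness},
introduce a new colour for each $w\in W$. Give it to $w$ in the first copy and to
$\tau(w)$ in the second. The copies are isomorphic if, and only if, $\F$ has a
switch. Isomorphism of coloured graphs reduces to that of uncoloured graphs in
the standard way, so the first statement follows from Theorem~\ref{thm:equiv}.
The time bound follows from Babai's theorem~\cite{Bab16} that isomorphism of
$n$-vertex graphs can be decided in time $\exp((\log n)^{O(1)})$.
\end{proof}

\begin{rem}
We do not know whether absolute balance can be decided in polynomial time.
\end{rem}

\section{Reduction to Mal'tsev constraints}\label{sec:easy}

In this section, we assume that $\F$ is absolutely balanced, and \emph{definable}
will mean definable over $\F\cup\overline{\F}$. The conjugate of a definable
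function is then definable and, by Theorem~\ref{thm:equiv}, no definable function
has a defect.

We will show that $\ncsp(\F)$ is in \fp. The algorithm is a version of that of
Cai and Chen~\cite{CC17}. The fact that a condition on rows already supplies the
polymorphism which it needs was shown by Lin and Wang~\cite{LW18} for nonnegative
weights, and by Liu and Meng~\cite{LM26} for the criterion of~\cite{CC17}. Since
our criterion is different, we give a direct proof.

\begin{lem}\label{lem:orth}
Let $g$ be a definable function, viewed as a matrix. Any two nonzero rows are
either orthogonal or proportional. Moreover, the relation ``rows $\bx$ and $\bx'$
are nonzero and proportional'' is the support of a definable function.
\end{lem}
\begin{proof}
The function $G(\bx,\bx')=\sum_\by g(\bx,\by)\overline{g(\bx',\by)}$ is
definable. Suppose that $\bx\neq\bx'$ and $G(\bx,\bx')\neq0$. Then the submatrix
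of $G$ with rows and columns $\bx,\bx'$ has four nonzero entries. It is not a
defect, so $G(\bx,\bx)G(\bx',\bx')=|G(\bx,\bx')|^2$. This is equality in the
Cauchy--Schwarz inequality, so the two rows of $g$ are proportional. Conversely,
nonzero proportional rows are not orthogonal, so the support of $G$ is the stated
relation.
\end{proof}

A \emph{Mal'tsev operation} on a set $A$ is a map $\varphi\colon A^3\to A$ with
$\varphi(a,b,b)=\varphi(b,b,a)=a$ for all $a,b\in A$. A relation is \emph{closed}
under a ternary operation if it contains the result of applying that operation,
componentwise, to any three of its tuples.

\begin{lem}\label{lem:maltsev}
There is a Mal'tsev operation $\varphi$ on $D$ under which the support of every
definable function is closed.
\end{lem}
\begin{proof}
Let $\Gamma$ be the set of these supports. Conjunctions of relations from
$\Gamma$ are in $\Gamma$, by taking products. So are projections, since we can
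replace $g$ by $|g|^2=g\overline g$ before summing. Every $R\in\Gamma$ is also
\emph{rectangular}: for any partition of its variables,
\[
 (\bx,\by),\ (\bx',\by),\ (\bx',\by')\in R\quad\text{implies}\quad(\bx,\by')\in R.
\]
Indeed, if $R$ is the support of $g$, then rows $\bx$ and $\bx'$ of $|g|^2$ are
not orthogonal, so they are proportional by Lemma~\ref{lem:orth}.

The remaining argument is standard (see~\cite{DR13}). There are finitely many
ternary operations on $D$. So there is a finite $\Gamma_0\subseteq\Gamma$ such
that any such operation preserving all relations of $\Gamma_0$ preserves all
those of $\Gamma$. Regard a ternary operation as an assignment to variables
indexed by $D^3$. The operations preserving $\Gamma_0$ are then the solutions of
a conjunction of constraints from $\Gamma_0$, so they form a relation in
$\Gamma$. Let $R$ be its projection onto the row variables $(a,b,b)$, for
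$a,b\in D$, and the column variables $(a,a,b)$, for $a\neq b$.

Let $\bx$ and $\bx'$ assign $a$ and $b$, respectively, to each $(a,b,b)$. Let
$\by$ and $\by'$ assign $a$ and $b$, respectively, to each $(a,a,b)$. The three
operations which return one of their arguments preserve every relation, and they
show that $(\bx,\by),(\bx',\by),(\bx',\by')\in R$. Hence $(\bx,\by')\in R$, and
any operation giving rise to this tuple is Mal'tsev.
\end{proof}

The \emph{signature} of a relation $R\subseteq A^n$ is the set of triples
$(i,a,b)$ for which $R$ has two tuples, possibly equal, that agree in the first
$i-1$ places and have $a$ and $b$ in place $i$. A \emph{compact representation}
of $R$ is a subset with the same signature, and with at most two tuples for each
triple in it. Any subset with the right signature is easily trimmed to a compact
representation. We use the following result of Bulatov and Dalmau~\cite{BD06}.

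\begin{lem}[\cite{BD06}]\label{lem:bd}
Fix a Mal'tsev operation $\varphi$ on a finite set $A$, and let $R\subseteq A^n$
be closed under $\varphi$.
\begin{enumerate}
\item[(i)] Any compact representation of $R$ generates $R$ under $\varphi$.
\item[(ii)] Given a compact representation of $R$, and a constraint of bounded
arity whose relation is closed under $\varphi$, we can compute in polynomial time
a compact representation of the set of tuples in $R$ that satisfy the constraint.
\end{enumerate}
\end{lem}

Singletons are closed under $\varphi$, so we can also test membership in $R$, by
applying (ii) $n$ times and checking whether the result is empty. Further,
deleting the last coordinate from a compact representation of $R$, and trimming,
gives one for the corresponding projection of $R$.

\begin{thm}\label{thm:easy}
If $\F$ is absolutely balanced, then $\ncsp(\F)$ is in \fp.
\end{thm}
\begin{proof}
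Let $I$ have variables $v_1,\ldots,v_n$. Let $g_t$ be the function defined by $I$
when $v_1,\ldots,v_t$ are external, and let $R_t$ be its support. Each $R_t$ is
closed under the operation $\varphi$ of Lemma~\ref{lem:maltsev}. For
$t=n,n-1,\ldots,1$, we construct a compact representation of $R_t$ and a
procedure for evaluating $g_t$ at any given point. Then
$Z_\F(I)=\sum_{a\in D}g_1(a)$.

The function $g_n$ is the product of the constraints, so it can be evaluated
directly. To represent $R_n$, we start with $D^n$, whose signature is that of the
tuples differing from a fixed tuple in at most one place. We then impose the
supports of the constraints in turn, using Lemma~\ref{lem:bd}(ii).

Suppose that the construction is complete for some $t\geq2$. If $R_t$ is empty,
then $Z_\F(I)=0$. Otherwise, view $g_t$ as a matrix with rows indexed by
$D^{t-1}$ and columns by $D$. The indices of the nonzero rows form the projection
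$P$ of $R_t$, for which we have a compact representation $P_0$. Let $L$ be the set
of proportionality classes of nonzero rows, and let $\ell\colon P\to L$ give the
class of each row. By Lemma~\ref{lem:orth}, different classes are orthogonal, so
$|L|\leq q$. By Lemmas~\ref{lem:orth} and~\ref{lem:maltsev}, the relation
$\ell(\bx)=\ell(\bx')$ is closed under $\varphi$. Hence $\varphi$ induces a
Mal'tsev operation on $L$, for which $\ell$ is a homomorphism.

We compute this operation, and an index $\bx^j\in\ell^{-1}(j)$ for each $j\in L$,
as follows. Evaluate the rows indexed by $P_0$, and keep one index from each class
that appears. Then apply $\varphi$ to each triple of indices kept so far, keeping
the result if its row is in a new class. This evaluates at most $q^3$ further
rows, and it finds every class, because $P_0$ generates $P$.

Combine the two operations into a Mal'tsev operation on the disjoint union of $D$
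and $L$. On a triple $(a,b,c)$ that meets both sets, its value is $c$ if $a=b$,
and $a$ otherwise. The relation
\[
 P^+=\set{(\bx,\ell(\bx)):\bx\in P}
\]
is closed under this operation. The only triples for place $t$ in its signature
are $(t,j,j)$, for $j\in L$. So the tuples $(\bx,\ell(\bx))$, with $\bx\in P_0$ or
$\bx=\bx^j$ for some $j$, give a compact representation of $P^+$ after trimming.
By testing membership in $P^+$, we can now decide whether any given $\bx$ is in
$P$, and find $\ell(\bx)$ if it is, without evaluating $g_t$.

For each $j\in L$, choose $y_j\in D$ with $g_t(\bx^j,y_j)\neq0$, and compute
\[
 c_j=\sum_{y\in D}g_t(\bx^j,y)\big/g_t(\bx^j,y_j).
\]
Then $g_{t-1}(\bx)=c_j\,g_t(\bx,y_j)$ if $\ell(\bx)=j$, and $g_{t-1}(\bx)=0$ if
$\bx\notin P$. This is the required procedure. Also, $R_{t-1}=\ell^{-1}(L')$,
where $L'=\set{j:c_j\neq0}$. Since $R_{t-1}$ is closed under $\varphi$, the set
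$L'$ is closed under the induced operation. We therefore obtain a compact
representation of $R_{t-1}$ by constraining the last coordinate of $P^+$ to lie
in $L'$, and then deleting that coordinate.

An evaluation of $g_{t-1}$ makes at most one call to $g_t$, so any evaluation
involves a chain of at most $n$ calls. Since $|L|\leq q$, only finitely many
Mal'tsev operations can arise, and the time bound in Lemma~\ref{lem:bd} is
uniform. Every number stored is a value of some $g_t$, or one of the $c_j$, and
so has polynomial size. Thus the algorithm runs in polynomial time.
\end{proof}

\section{Reduction to bounded degree}\label{sec:hard}

We begin with instances of unrestricted degree. Bulatov and Grohe~\cite{BG05}
(see also~\cite{GT11}) proved that $\ncsp(A)$ is \nump-hard if $A$ is a symmetric
matrix of nonnegative algebraic numbers having a nonsingular $2\times2$ submatrix
with positive entries. This has the following well-known consequence.

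\begin{lem}\label{lem:binary}
If a binary function $M$ has a defect, then $\ncsp(M)$ is \nump-hard.
\end{lem}
\begin{proof}
Take an instance over $\{M,\overline M\}$ in which $m$ constraints use
$\overline M$. Its partition function is a homogeneous polynomial of degree $m$
in the entries of the function used in these constraints. Replacing each of them
by $t$ copies of $M$ evaluates the polynomial at the entrywise $t$th power of $M$.
So $\ncsp(\{M,\overline M\})$ reduces to $\ncsp(M)$, by
Lemma~\ref{lem:interp}(ii).

The function $A(x,x')=\sum_y|M(x,y)|^2|M(x',y)|^2$ is definable over
$\{M,\overline M\}$, and is symmetric and nonnegative. If $x,x'$ are the rows of
the defect, then these rows of $|M|^2$ are neither orthogonal nor proportional.
Hence $0<A(x,x')^2<A(x,x)A(x',x')$, and the theorem of Bulatov and Grohe applies.
\end{proof}

Now suppose that $\F$ is not absolutely balanced. By Theorem~\ref{thm:equiv} and
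Lemma~\ref{lem:witness}, a gadget of degree at most $Q=q^{12}$ defines a function
$g\colon D^k\to\algs$ with $k\leq2q^2$, having a defect for some partition
$U_1,U_2$ of $[k]$. We will simulate a variable of large degree by a ring of
variables of small degree, and use interpolation to force them to agree. This
construction comes from~\cite{GCD20}, and was adapted to complex weights
in~\cite{CG20}. Here we build a separate ring for each argument of $g$, so that
the matrices involved have order at most $q$, and we bound all the parameters in
terms of $q$.

For $i\in[k]$ and $a\in D$, the \emph{slice} $g_{i,a}$ is the vector, indexed by
$D^{k-1}$, of values of $g$ with $a$ in place $i$. For each $i$, divide the
elements with nonzero slices into classes, according to proportionality of their
slices. Let $S_i\subseteq D$ contain one element from each class, and let
$D_{i,c}$ be the class of $c\in S_i$. Thus
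\[
 g_{i,a}=\lambda_{i,a}\,g_{i,c}\qquad(a\in D_{i,c}),
\]
where $\lambda_{i,a}\neq0$.

We also need a companion $(g^*,\lambda^*)$ to $(g,\lambda)$, which will be either
$(\overline g,\overline\lambda)$, or $(g^s,\lambda^s)$ for some $s\geq1$. In both
cases $g^*_{i,a}=\lambda^*_{i,a}g^*_{i,c}$, and $g^*$ has the same support as $g$.
For $c,c'\in S_i$, let
\[
 w_{i,c}(d)=\sum_{a\in D_{i,c}}\big(\lambda_{i,a}\lambda^*_{i,a}\big)^d,\qquad
 L_i(c,c')=\Big(\sum_{\by\in D^{k-1}}g_{i,c}(\by)\,g^*_{i,c'}(\by)\Big)^q.
\]
We call the companion \emph{good} if
\[
 \Phi\ =\ \prod_{i=1}^k\Big(\det L_i\prod_{c\in S_i}w_{i,c}(q)\,w_{i,c}(q+1)\Big)
 \ \neq\ 0.
\]

\begin{lem}\label{lem:good}
The companion $(\overline g,\overline\lambda)$ is good. So is $(g^s,\lambda^s)$,
for some $s\leq q^{5q^6}$.
\end{lem}
\begin{proof}
For the conjugate companion, every $w_{i,c}(d)$ is positive, and $L_i$ is the
Gram matrix of the tensor powers $g_{i,c}^{\otimes q}$ $(c\in S_i)$. There are at
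most $q$ slices $g_{i,c}$, and they are nonzero and pairwise non-proportional. So,
for each $c$, there is a product of $q$ linear forms which is nonzero at
$g_{i,c}$ and zero at all the other slices. It follows that the tensor powers are
linearly independent, and $\det L_i>0$.

Now keep $g$ and $\lambda$ fixed, and regard $\Phi$ as a polynomial in the entries
of $g^*$ and $\lambda^*$. Each $\det L_i$ is homogeneous, of degree at most $q^2$,
in the $q^k$ entries of $g^*$, so it has at most $q^{kq^2}$ monomials. For each
$i$, there are at most $2q$ further factors, each with at most $q$ monomials.
Since $k\leq2q^2$ and $q\geq2$, the number of monomials in $\Phi$ is at most
\[
 q^{k(kq^2+2q)}\ \leq\ q^{4q^6+4q^3}\ \leq\ q^{5q^6}.
\]
The second statement now follows from the first and Lemma~\ref{lem:vdm}.
\end{proof}

Fix a good companion. If $\F=\overline{\F}$, we take the conjugate companion and
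put $s=1$. Otherwise we take $(g^s,\lambda^s)$, with $s$ as in
Lemma~\ref{lem:good}. In either case, $g^*$ is defined by a gadget over $\F$ of
degree at most $sQ$. For $\bc\in S_1\times\cdots\times S_k$, let
\[
 h(\bc)\ =\ g(\bc)\,g^*(\bc)\prod_{i=1}^k\frac{w_{i,c_i}(q+1)}{w_{i,c_i}(q)}.
\]
Let $X=\prod_{i\in U_1}S_i$ and $Y=\prod_{i\in U_2}S_i$. Define a binary function
$M$ on the disjoint union of $X$ and $Y$ by $M(\bx,\by)=h(\bx,\by)$ if $\bx\in X$
and $\by\in Y$, and $M(\bx,\by)=0$ otherwise.

\begin{lem}\label{lem:defect}
The function $M$ has a defect.
\end{lem}
\begin{proof}
Consider the defect of $g$, and let $\xi\neq1$ be the ratio of the two sides in
Definition~\ref{def:balance}. Its entries are nonzero, so every slice involved is
nonzero. If $a_i\in D_{i,c_i}$ for all $i$, then
$g(\ba)=g(\bc)\prod_i\lambda_{i,a_i}$. So replacing each element by the
representative of its class only multiplies the rows and columns of the defect by
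nonzero constants, and does not change $\xi$. Multiplying by $g^*$ changes the
ratio to $\xi^{1+s}\neq1$. The remaining factors in $h$ again only scale rows and
columns.
\end{proof}

\begin{lem}\label{lem:ring}
$\ncsp(M)$ reduces to $\ncsp_{\leq\Delta}(\F)$, where $\Delta=(q+1)(s+1)Q$.
\end{lem}
\begin{proof}
Let $I$ be an instance of $\ncsp(M)$. A variable of degree zero contributes a
factor $|X|+|Y|$, and can be removed. If some variable occurs in both the first
and the second argument of $M$, then $Z_M(I)=0$. Otherwise, replace each variable
that occurs in the first argument by a tuple of variables indexed by $U_1$, and
each other variable by a tuple indexed by $U_2$. We obtain an instance $I'$ with
constraint function $h$, in which every variable has a \emph{type} $i\in[k]$,
occurs only in place $i$, and ranges over $S_i$. Its partition function $Z_h(I')$
equals $Z_M(I)$.

A \emph{link} of type $i$ from a variable $u$ to a variable $v$ consists of $q$
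pairs of constraints. Each pair has its own tuple $\by$ of $k-1$ new variables.
One constraint of the pair applies $g$, with $u$ in place $i$ and $\by$ in the
other places. The other applies $g^*$, with $v$ in place $i$ and $\by$ in the
other places. If $u$ has value $a\in D_{i,c}$ and $v$ has value $a'\in D_{i,c'}$,
then summing over the new variables gives
\begin{equation}\label{eq:link}
 (\lambda_{i,a})^q\,(\lambda^*_{i,a'})^q\,L_i(c,c').
\end{equation}
The sum is zero if either value has a zero slice. A \emph{$t$-chain} is a
directed path of $t$ links of the same type, with $t-1$ new \emph{inner}
variables.

For $t\geq1$, construct an instance $I_t$ over $\set{g,g^*}$ as follows.
\begin{enumerate}
\item[(i)] For each variable $v$ of $I'$, of type $i$ and degree $d$, create $d$
variables, called the \emph{ports} of $v$, one for each occurrence of $v$.
\item[(ii)] Order the ports of $v$ cyclically, and join each to the next by a
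$t$-chain of type $i$. If $d=1$, the chain returns to the same port.
\item[(iii)] For each constraint of $I'$, apply both $g$ and $g^*$ to the
corresponding tuple of ports.
\end{enumerate}
Each port occurs $q+1$ times in $g$ and $q+1$ times in $g^*$. Each inner variable
occurs $q$ times in each, and every other variable once in each. So replacing $g$
and $g^*$ by their gadgets gives an instance over $\F$ of degree at most $\Delta$.
Hence the oracle gives the partition function $Z(I_t)$.

Each port or inner variable of type $i$ occurs only in place $i$. So,
using~\eqref{eq:link}, we may restrict it to $S_i$, if we give the value $c$ the
weight $w_{i,c}(q+1)$ at a port, and $w_{i,c}(q)$ at an inner variable. Let $A_i$
be the diagonal matrix with entries $w_{i,c}(q)$. Summing over the inner
variables of a $t$-chain gives the matrix
\[
 B_{i,t}\ =\ (L_iA_i)^{t-1}L_i\ =\ (L_iA_i)^tA_i^{-1}.
\]
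Thus
\begin{equation}\label{eq:ring}
 Z(I_t)\ =\ \sum_\sigma\ \prod_{\text{ports }u}w_{i,\sigma(u)}(q+1)
 \prod_{\text{chains }u\to u'}B_{i,t}\big(\sigma(u),\sigma(u')\big)
 \prod_{\bv}(gg^*)\big(\sigma(\bv)\big).
\end{equation}
Here $i$ denotes the type of the port or chain, $\sigma$ assigns an element of
$S_i$ to each port of type $i$, and $\bv$ ranges over the tuples in~(iii).

The right side of~\eqref{eq:ring} is a homogeneous polynomial in the entries of
$B_{1,t},\ldots,B_{k,t}$. It does not otherwise depend on $t$, and its degree is
the number of ports. Since the companion is good, all the matrices $L_iA_i$ are
nonsingular. So, by Lemma~\ref{lem:interp}(i), we can evaluate this polynomial at
$B_{i,0}=A_i^{-1}$ $(i\in[k])$, using $Z(I_t)$ for polynomially many values of
$t$, each polynomially bounded.

The matrices $A_i^{-1}$ are diagonal, so they force all the ports of any one
variable to take the same value $c$. There is one chain for each port, so each
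port contributes the factor $w_{i,c}(q+1)/w_{i,c}(q)$. These are the factors in
the definition of $h$. Hence the value obtained is $Z_h(I')=Z_M(I)$.
\end{proof}

Combining these lemmas with the results of Sections~\ref{sec:symmetry}
and~\ref{sec:easy}, we have our main theorem.

\begin{thm}[{\rm Dichotomy}]\label{thm:main}
Let $\F$ be a finite set of complex algebraic functions on a domain of size
$q\geq2$. If $\F$ is absolutely balanced, then $\ncsp(\F)$ is in \fp. Otherwise
$\ncsp_{\leq\Delta}(\F)$ is \nump-hard, where
\[
 \Delta=\begin{cases}
 2(q+1)q^{12}, & \text{if $\F=\overline{\F}$, in particular if $\F$ is real-valued;}\\
 q^{6q^6}, & \text{in general.}
 \end{cases}
\]
Deciding which case holds is polynomial-time reducible to graph isomorphism, and
is in \np.
\end{thm}
\begin{proof}
The first statement is Theorem~\ref{thm:easy}, and the last is
Theorem~\ref{thm:gi}. If $\F$ is not absolutely balanced,
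Lemmas~\ref{lem:binary}, \ref{lem:defect} and~\ref{lem:ring} give hardness for
degree $(q+1)(s+1)q^{12}$. If $\F=\overline{\F}$, we have $s=1$. In general,
$s\leq q^{5q^6}$ and $2(q+1)\leq q^3$, so the degree is at most
$q^{5q^6+15}\leq q^{6q^6}$.
\end{proof}

\begin{rem}
Unless $\nump\subseteq\fp$, absolute balance must coincide with the criterion
of~\cite{CC17}, so the dividing line itself is not new. It may also be possible to
extract a degree bound depending on $\F$ by combining~\cite{LM26}
with~\cite{CG20}. The bounds in terms of $q$ alone rely on
Lemmas~\ref{lem:witness} and~\ref{lem:good}.
\end{rem}

Next we show that the bound must grow with $q$, even for a single nonnegative
function.

\begin{thm}\label{thm:lower}
For every $d\geq2$, there is a ternary function $f$, with nonnegative algebraic
values and a domain of size $2d$, such that $\ncsp(f)$ is \nump-hard but
$\ncsp_{\leq d-1}(f)$ is in \fp.
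\end{thm}
\begin{proof}
Let $p_0(t)=(t-1)(t-2)\cdots(t-d)$ and $p_1(t)=p_0(t)+\epsilon$, where
$\epsilon>0$ is a rational small enough that $p_1$ has $d$ distinct positive
roots. Let $D$ consist of the roots of $p_0$ and $p_1$, and write $\chi(a)=i$ if
$a$ is a root of $p_i$. Let $P_i(n)>0$ be the sum of the $n$th powers of the roots
of $p_i$. The two polynomials differ only in their constant terms. So, by Newton's
identities, $P_0(n)=P_1(n)$ for $0\leq n<d$, but $P_0(d)\neq P_1(d)$. Define
\[
 f(a,b,c)=\begin{cases}
 abc, & \text{if $\chi(a)+\chi(b)+\chi(c)$ is even;}\\
 0, & \text{otherwise.}\end{cases}
\]
If every variable of $I$ has degree less than $d$, then $Z_f(I)$ is
$\prod_vP_0(\deg v)$ times the number of solutions to a system of linear equations
modulo~$2$. This can be computed in polynomial time. On the other hand, the
definable function
\[
 \sum_{c\in D}f(a,b,c)^d\ =\ (ab)^d\,P_{\chi(a)+\chi(b)\bmod2}(d)
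\]
has a defect, whose rows and columns are indexed by one root of each polynomial.
Hence $\ncsp(f)$ is \nump-hard, by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Odd domain sizes are covered by adding an element at which $f$ vanishes. So,
unless $\nump\subseteq\fp$, the least degree bound that is valid for all
real-weighted problems on $q$ elements lies between $\lfloor q/2\rfloor$ and
$2(q+1)q^{12}$. We have not been able to prove a polynomial bound for all complex
weights. The exponential loss occurs only in Lemma~\ref{lem:good}, where a power
of $g$ has to stand in for its conjugate.
\end{rem}

\section{Reduction to roots of unity}\label{sec:roots}

Theorem~1 of~\cite{BDGJJR12} says that every problem with nonnegative rational
weights is equivalent, under weighted reductions, to one with weights in
$\set{0,1}$. Its proof adds an argument to each function, whose possible values
represent the weight. Remark~3 of that paper suggests that there may be analogues
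for mixed-sign and complex weights, but notes that repeated constraints cause
difficulty. We keep the same construction, and choose the multiplicities so that
repetition is harmless.

Let $N\geq2$, and let $\zeta$ be a primitive $N$th root of unity. For $u$ coprime
to $N$, let $\gamma_u$ be the automorphism of $\rats(\zeta)$ sending $\zeta$ to
$\zeta^u$. Write $\mathrm{Tr}(z)=\sum_u\gamma_u(z)\in\rats$, where the sum is over
the units modulo $N$. A set $\F$ of functions with values in $\rats(\zeta)$ is
\emph{Galois-closed} if $\gamma_u\circ f\in\F$ for all $f\in\F$ and all such $u$.

Given such a set, choose positive integers $K$ and $K'$ such that
\[
 n(f,\ba,j)\ =\ K'+K\,\mathrm{Tr}\big(f(\ba)\zeta^{-j}\big)
\]
is a positive integer for every $f\in\F$, every tuple $\ba$ and every $j\in[N]$.
Let $A$ be the disjoint union of $D$ and the set of all $(f,\ba,j,l)$ with
$l\in[n(f,\ba,j)]$. For each $f\in\F$, of arity $r$, define
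$g_f\colon A^{r+1}\to\algs$ as follows. We put $g_f(\ba,z)=\zeta^j$ if
$\ba\in D^r$ and $z=(f,\ba,j,l)$ for some $l$, and $g_f(\ba,z)=0$ otherwise. Let
$\G=\set{g_f:f\in\F}$. For $\ba\in D^r$ and $t\geq1$, we have
\[
 \sum_{z\in A}g_f(\ba,z)^t\ =\ K'\sum_{j=1}^N\zeta^{jt}
 +K\sum_u\gamma_u(f(\ba))\sum_{j=1}^N\zeta^{j(t-u)},
\]
and therefore
\begin{equation}\label{eq:fourier}
 \sum_{z\in A}g_f(\ba,z)^t\ =\ \begin{cases}
 NK\,\gamma_t(f(\ba)), & \text{if $t$ is coprime to $N$;}\\
 NK', & \text{if $N$ divides $t$;}\\
 0, & \text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{thm:roots}
If $\F$ is Galois-closed, then $\ncsp(\F)\wequ\ncsp(\G)$, where every nonzero
value of every function in $\G$ is an $N$th root of unity.
\end{thm}
\begin{proof}
In both directions, we first remove any variables of degree zero, each of which
contributes a factor equal to the size of the domain.

Given an instance of $\ncsp(\F)$ with $m$ constraints, replace each
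$\cons{\bv,f}$ by $\cons{(\bv,z),g_f}$, where $z$ is a new variable. In any
configuration of nonzero weight, the original variables take values in $D$.
By~\eqref{eq:fourier} with $t=1$, the partition function is multiplied by
$(NK)^m$.

Conversely, take an instance of $\ncsp(\G)$. Call a variable \emph{auxiliary} if
it occurs in the last place of some scope, and \emph{primary} if it occurs in any
other place. The partition function is zero if some variable is both, or if some
auxiliary variable is used with two different functions. Otherwise, each
auxiliary variable $z$ occurs in constraints
$\cons{(\bv_1,z),g_f},\ldots,\cons{(\bv_t,z),g_f}$, for some $f$ and $t$. In a
configuration of nonzero weight, primary variables take values in $D$, and the
value of $z$ determines a common value for $\bv_1,\ldots,\bv_t$. So we may
restrict the primary variables to $D$, and identify these tuples componentwise.

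Having done this for every $z$, sum over each auxiliary variable,
using~\eqref{eq:fourier}. Each sum is either zero, or a positive constant, or a
positive multiple of a constraint $\gamma_t\circ f\in\F$. Thus the partition
function is either zero, or a known positive multiple of that of an instance of
$\ncsp(\F)$ on the primary variables.
\end{proof}

\begin{cor}
Every \ncsp problem with rational weights is equivalent, under weighted
reductions, to one with weights in $\set{-1,0,1}$.
\end{cor}
\begin{proof}
Take $N=2$ in Theorem~\ref{thm:roots}. Then $\rats(\zeta)=\rats$, and every $\F$
is Galois-closed.
\end{proof}

\begin{rem}
Taking $N=4$ shows that a problem with weights in $\rats(i)$, whose set of
functions is closed under complex conjugation, is equivalent to one with weights
in $\set{0,\pm1,\pm i}$. Unlike the reductions of Section~\ref{sec:hard}, these
equivalences also preserve approximation.
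\end{rem}

\end{document}
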